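\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
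\DeclareMathOperator{\chara}{char}

\title{On Rational Images of Mori Dream Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okawa proved that the target of a surjective morphism from a Mori dream space is a Mori dream space. We extend this to rational maps. Let $f\colon U\to Y$ be a morphism from an open subset of a Mori dream space to a normal projective variety. In positive characteristic we show that $Y$ is a Mori dream space as soon as $f_*\cO_U$ has a non-zero homomorphism to a line bundle. In characteristic zero this is false, and we show that the property descends along all flat base changes of $f$ exactly when $\cO_Y$ is a direct summand of $f_*\cO_U$. Finally we construct a Mori dream threefold which dominates a surface with no Mori dream birational model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mori dream spaces, introduced by Hu and Keel \cite{HK}, are the projective varieties with a finitely generated Cox ring. The property is hard to check directly, so results which transfer it from one variety to another are valuable. Okawa \cite[Theorem 1.1]{Ok} proved that it descends along surjective morphisms of normal projective varieties. B\"aker \cite{Ba} proved that it descends to good quotients of open subsets by reductive groups.

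In this paper we ask what becomes of Okawa's theorem for a rational map. Some hypothesis is needed, since $\bP^2$ dominates all of its blow-ups. We call a morphism $f\colon U\to Y$ \emph{split} if $\cO_Y\to f_*\cO_U$ has an $\cO_Y$-linear retraction. We call it \emph{solid} if there is a non-zero homomorphism from $f_*\cO_U$ to some line bundle on $Y$. Our main result is as follows.

\begin{theorem}\label{th:main}
Let $X$ be a Mori dream space, $U\subset X$ a non-empty open subset, and $f\colon U\to Y$ a morphism to a normal projective variety. Assume that either
\begin{enumerate}
\item the characteristic is positive and $f$ is solid, or
\item $f$ is split.
\end{enumerate}
Then $Y$ is a Mori dream space.
\end{theorem}

The hypotheses can be verified by a single subvariety or a single cohomology class.

\begin{corollary}\label{cr:main}
Let $f\colon U\to Y$ be a morphism from an open subset of a Mori dream space to a normal projective variety of dimension $m$. Then $Y$ is a Mori dream space in each of the following cases.
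\begin{enumerate}
\item $U$ contains a complete subvariety which is mapped onto $Y$.
\item The map $H^m(Y,\omega_Y)\to H^m(U,f^*\omega_Y)$ is non-zero.
\item The characteristic is positive, and $H^m(Y,L)\to H^m(U,f^*L)$ is non-zero for some line bundle $L$.
\end{enumerate}
\end{corollary}

Okawa's theorem is the case $U=X$ of (1). In (3) the degree $m$ cannot be lowered to $m-1$ (Example \ref{eg:degree}).

The substance of Theorem \ref{th:main} is its first case; the second follows from Hilbert's argument for rings of invariants. The first case rests on a finiteness theorem for Hilbert's fourteenth problem (Theorem \ref{th:ring}), which we deduce from a criterion for semi-ampleness (Theorem \ref{th:sa}). Both are proven in Section \ref{sc:solid}, and Theorem \ref{th:main} follows in Section \ref{sc:main}.

Next we show that in characteristic zero Theorem \ref{th:main} is optimal: splitting is the weakest sufficient condition which is stable under flat base change.

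\begin{theorem}\label{th:converse}
In characteristic zero, let $f\colon X\dashrightarrow Y$ be a dominant rational map from a Mori dream space to a normal projective variety, with domain of definition $U$. The following are equivalent.
\begin{enumerate}
\item $U\to Y$ is split.
\item For every flat morphism $Y'\to Y$ from a normal projective variety such that $U\times_YY'$ is an open subset of a Mori dream space, $Y'$ is a Mori dream space.
\end{enumerate}
\end{theorem}

This is proven in Section \ref{sc:converse}. It implies that solidity does not suffice in characteristic zero (Example \ref{eg:solid}). We do not know whether solidity is necessary, in the same sense, in positive characteristic.

One might still hope to drop every hypothesis on $f$ at the price of replacing $Y$ with a birational model. In Section \ref{sc:birational} we disprove this, even for maps whose general fibers are rational curves.

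\begin{theorem}\label{th:birational}
There is a normal complex projective surface $Y$ which is not birational to any Mori dream space, while $Y\times\bP^1$ is birational to a $\bQ$-factorial Mori dream space of Picard number two.
\end{theorem}

We now comment on earlier work. Okawa's theorem was extended to surjective morphisms over a base by Ohta \cite[Proposition 7.7]{Oh}, and a further treatment of good quotients is \cite[Theorem 6]{BGLM}. On the algebraic side, Hashimoto \cite{Ha} proved that pure subalgebras of finitely generated algebras are finitely generated. This covers direct summands but not solid extensions.

Solid algebras, and their persistence under base change, come from Hochster's work on tight closure \cite{Ho94}. Lemma \ref{lm:cyclic} is a graded variant of his theorem on cyclic purity \cite{Ho77}. The plan of applying Keel's theorem \cite{Ke} by induction on the dimension was used by Sastry and Seshadri \cite{SS} to reprove geometric reductivity. In our situation there is no group, and its role is taken by Proposition \ref{pr:nonbig} and Lemma \ref{lm:fiber}. The use of tensor powers in Proposition \ref{pr:nonbig} imitates the way a field of definition is recovered from independent generic points in model theory. The zero-cycle used in Section \ref{sc:birational} is modeled on the Beauville--Voisin class of a K3 surface \cite{BV}.

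\subsection*{Conventions and Notations}
The base field $\bk$ is algebraically closed, and varieties are integral. As in \cite[Section 9.1]{Ok}, a \emph{Mori dream space} is a normal projective variety, not necessarily $\bQ$-factorial, whose class group and Cox ring are finitely generated. For a group $\Gamma$ of Weil divisors we write $R(X,\Gamma)=\bigoplus_{D\in\Gamma}H^0(X,D)$, where $H^0(X,D)\subset\bk(X)$. An \emph{alteration} is a generically finite surjective morphism from a normal projective variety. Projective bundles parametrize quotients.

\section{Preliminaries on Mori dream spaces and solid morphisms}

\subsection{Mori dream spaces}
We use the following known facts.
\begin{enumerate}
\item[(F1)] On a Mori dream space, $R(X,\Gamma)$ is of finite type for every finitely generated $\Gamma$ (\cite[Theorem 1.2]{Ba}, \cite[Section 2.4]{Ok}).
\item[(F2)] A Mori dream space has a small $\bQ$-factorization which is a Mori dream space in the sense of \cite{HK} (see \cite[Section 9.1]{Ok}). Hence its nef line bundles are semi-ample. A Mori dream surface is $\bQ$-factorial, and its effective cone is spanned by finitely many curves.
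\item[(F3)] For a finite surjection $g\colon X\to Y$ of normal projective varieties and finitely generated $\Gamma$, the ring $R(Y,\Gamma)$ is of finite type if and only if $R(X,g^*\Gamma)$ is \cite[Theorem 3.1]{Ok}.
\item[(F4)] A line bundle is semi-ample if its pull-back under a surjection of normal projective varieties is semi-ample \cite[Proposition 5.2]{Ok}.
\item[(F5)] The class group of a normal projective variety is finitely generated if and only if all its rational maps to abelian varieties are constant (Weil, N\'eron; see \cite[Theorem 2.2]{Ji}).
\end{enumerate}

\subsection{Solid morphisms}
Let $f\colon U\to Y$ be a morphism from a scheme of finite type to a projective variety. A torsion free coherent sheaf on $Y$ embeds in a sum of line bundles. So $f$ is solid if $f_*\cO_U$ has a non-zero map to any such sheaf.

A solid morphism is dominant. We may always take the homomorphism $\phi\colon f_*\cO_U\to\cA$ to satisfy $\phi(1)\ne0$: first multiply by a suitable global section of an ample twist of $f_*\cO_U$. It follows that both notions persist when $f$ is extended to a larger open subset of a variety.

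\begin{lemma}\label{lm:criteria}
Let $Y$ be normal. Condition (3) of Corollary \ref{cr:main} implies that $f$ is solid, and condition (2) that $f$ is split. Condition (1) implies that $f$ is solid, and that it is split if $\chara\bk=0$.
\end{lemma}

\begin{proof}
For every quasi-coherent sheaf $\mathcal F$ on a projective variety $Y$ of dimension $m$ we have
\begin{equation}\label{eq:duality}
\Hom(\mathcal F,\omega_Y)=H^m(Y,\mathcal F)^\vee ,
\end{equation}
by passing to the limit from the coherent case. In case (3) we have $H^m(Y,L\otimes f_*\cO_U)\neq0$, which gives a non-zero map $f_*\cO_U\to\omega_Y\otimes L^{-1}$. In case (2) the line $H^m(Y,\omega_Y)$ injects into $H^m(Y,\omega_Y\otimes f_*\cO_U)$. Since $\mathcal{H}om(\omega_Y,\omega_Y)=\cO_Y$, the dual statement is that $\Hom(f_*\cO_U,\cO_Y)\to\Hom(\cO_Y,\cO_Y)$ is surjective.

In case (1), let $V$ be the subvariety. Restriction maps $f_*\cO_U$ to the torsion free coherent algebra $f_*\cO_V$. In characteristic zero the latter retracts onto $\cO_Y$ by the normalized trace.
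\end{proof}

Thus Corollary \ref{cr:main} follows from Theorem \ref{th:main}.

\begin{lemma}\label{lm:basechange}
Let $Z\to Y$ be affine and solid, and let $Y'\to Y$ be any morphism of projective varieties. Then $Z\times_YY'\to Y'$ is solid.
\end{lemma}

\begin{proof}
Regard $\cO_Z$ as a sheaf on $Y$. Let $\cI\cA$ be the image of a non-zero map from $\cO_Z$ to a line bundle $\cA$. On the blow-up $Y_1$ of the ideal $\cI$, the pull-back of $\cO_Z$ surjects onto a line bundle. The same then holds on a subvariety $Y_2\subset Y'\times_YY_1$ dominating $Y'$. By adjunction the pull-back of $\cO_Z$ to $Y'$ has a non-zero map to the direct image of a line bundle on $Y_2$. This direct image is torsion free and coherent.
\end{proof}

\section{Finite generation under solid extensions}\label{sc:solid}

In this section $\chara\bk=p>0$. We prove the following two theorems.

\begin{theorem}\label{th:ring}
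Let $S$ be a normal $\bZ_{\ge0}$-graded domain of finite type over $S_0=\bk$, and let $R\subset S$ be a graded subalgebra with $R=S\cap\Frac R$. If $\Hom_R(S,R)\ne0$, then $R$ is of finite type over $\bk$.
\end{theorem}

\begin{theorem}\label{th:sa}
Let $L$ be a line bundle on a normal projective variety $Y$. Suppose that the total space of $L^{\oplus r}$ contains a closed subscheme $Z$ which is solid over $Y$ and disjoint from the zero section. Then $L$ is semi-ample.
\end{theorem}

\subsection{Reduction of Theorem \ref{th:ring} to Theorem \ref{th:sa}}
The line bundle will measure the distance from the origin to a subscheme of affine space. The following lemma says that this distance is attained, and is witnessed by an equation.

\begin{lemma}\label{lm:distance}
Let $\cV\supset\bk$ be a valuation ring of an algebraically closed field $\overline K$. Let $Z\subset\bA^r_{\overline K}$ be a non-empty equidimensional closed subscheme which misses the origin. Then there is $\tau\in\overline K^*$ such that
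\begin{enumerate}
\item $\tau z\in\cV^r$ for some $z\in Z(\overline K)$, and
\item an equation $1=\sum_{\alpha\ne0}a_\alpha(\tau x)^\alpha$ with $a_\alpha\in\cV$ holds on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Z$ is reduced, since $1-\sum a_\alpha(\tau x)^\alpha$ can be raised to a power. Let $\delta=\dim Z$ and let $v$ be the valuation. Let $\overline Z\subset\bP^r$ be the closure of $Z$, and $Z'\subset\bP^{r-1}$ its projection from the origin.

The closure of $Z'$ over $\cV$ is flat, so its special fiber has the same Hilbert polynomial as $Z'$, and dimension at most $\delta$. Choose linear forms $\ell=(\ell_0,\dots,\ell_\delta)$ over $\bk$ with no common zero on this fiber. Then
\begin{equation}\label{eq:norm}
\min_i v(z_i)=\min_j v(\ell_j(z))\qquad\text{for all }z\in Z(\overline K).
\end{equation}
Moreover $\ell\colon Z\to\bA^{\delta+1}$ is finite, and its image is a hypersurface $1=\sum_{\beta\ne0}b_\beta\ell^\beta$.

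Choose $\tau$ so that all $b'_\beta=b_\beta\tau^{-|\beta|}$ lie in $\cV$ and one of them is a unit. This gives (2). For general $\lambda\in\bk^{\delta+1}$ the polynomial $1-\sum b'_\beta\lambda^\beta T^{|\beta|}$ has non-constant reduction, and hence has a root in $\cV$. So $\tau\ell(Z)$ meets $\cV^{\delta+1}$, and (1) follows from \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ring}, assuming Theorem \ref{th:sa}]
We may assume $R\neq\bk$. Take a non-zero homogeneous component of an $R$-linear map $S\to R$, and precompose it with multiplication by a suitable homogeneous element. We obtain a homogeneous map $\phi$ with $c=\phi(1)\ne0$. The map $c^{d-1}\phi$ sends the $d$-th Veronese subring of $S$ to that of $R$. By finiteness of integral closure it suffices to treat these subrings. Thus we may assume that $S$ is generated by $s_1,\dots,s_r\in S_1$, that there is $0\ne u\in R_1$, and that $\phi$ has degree $e\ge0$.

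Write $\Frac R=K(u)$, where $K$ is the field of fractions of degree zero. Put $x_i=s_i/u$ and $B=K[x_1,\dots,x_r]\subset\Frac S$. Since $u\in S_1$, the subscheme $\Spec B\subset\bA^r_K$ misses the origin.

Apply Lemma \ref{lm:distance} to $\Spec (B\otimes_K\overline K)$ and every valuation ring of $\overline K/\bk$. Each time we obtain $\tau,z,a_\alpha$, and these work for all valuation rings containing the finitely many elements $\tau z_i$, $a_\alpha$. By quasi-compactness of the Zariski--Riemann space, finitely many data $(\tau_j,z_j,a_{j\alpha})$ suffice. They are defined over a finite extension $K'$ of $K$.

Let $Y$ be a normal projective model of $K'$ on which each $a_{j\alpha}$, and each coordinate of each $\tau_jz_j$, defines a morphism to $\bP^1$. Let $Y_j$ be the open subset where those with index $j$ are regular. The $Y_j$ cover $Y$, since every local ring of $Y$ is dominated by a valuation ring. Evaluating the $j$-th equation at $z_i$ gives
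\[
1=\sum_{\alpha\ne0}a_{j\alpha}(\tau_iz_i)^\alpha(\tau_j/\tau_i)^{|\alpha|}.
\]
So $\tau_i/\tau_j$ is integral, hence regular, on $Y_i\cap Y_j$. By symmetry it is a unit there. Let $D$ be the Cartier divisor with local equations $\tau_j$, and let $Z$ be the closure of $\Spec(B\otimes_KK')$ in the total space of $\cO_Y(D)^{\oplus r}$. The fiber coordinates over $Y_j$ are $\tau_jx$, so the $j$-th equation shows that $Z$ misses the zero section.

Put $R'=\bigoplus_{n\ge0}H^0(Y,nD)u^n$. An element $g\in R_n$ equals $P(s)$ for a form $P$ of degree $n$ over $\bk$. Evaluating the identity $g/u^n=P(x)$ at $z_j$, we see that $\tau_j^ng/u^n=P(\tau_jz_j)$ is regular on $Y_j$. Hence $R\subset R'$. Now $\phi$ induces a non-zero $K'$-linear map $B\otimes_KK'\to K'$ with
\[
x^\alpha\mapsto\phi(s^\alpha)/u^{|\alpha|+e}\in H^0(Y,(|\alpha|+e)D).
\]
It therefore extends to $\cO_Z\to\cO_Y(eD)$, and $Z$ is solid. By Theorem \ref{th:sa} the divisor $D$ is semi-ample, so $R'$ is of finite type.

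By the Artin--Tate lemma it remains to show that $R'$ is integral over $R$. Take any $K$-embedding of $K'$ into an algebraic closure of $\Frac S$, and any valuation ring $\cV\supset S$ of that field. Its center on $Y$ lies in some $Y_j$. Since $\tau_jx=(\tau_j/u)s$, the $j$-th equation shows that $u/\tau_j\in\cV$. Thus $gu^n=(g\tau_j^n)(u/\tau_j)^n\in\cV$ for $g\in H^0(Y,nD)$. It follows that all conjugates of $gu^n$ over $K(u)$ are integral over $S$. The coefficients of its minimal polynomial therefore lie in $S\cap K(u)=R$.
\end{proof}

In the rest of this section, $(Y,L,Z)$ is as in Theorem \ref{th:sa}. By Lemma \ref{lm:basechange}, the hypotheses are inherited by every normal projective variety mapping to $Y$.

\subsection{Non-big case}

\begin{proposition}\label{pr:nonbig}
The line bundle $L$ is nef. If it is not big, then after an alteration of $Y$ there is a surjection $g\colon Y\to V$ onto a smooth projective variety of smaller dimension, and a $\bQ$-divisor $D_V$ with $L\sim_\bQ g^*D_V$.
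\end{proposition}

\begin{proof}
As $Z$ misses the zero section, for every $n$ the sheaf $\cO_Z$ is the sum of the images of $\Sym^j((L^{-1})^{\oplus r})$ with $j\ge n$. Hence on any smooth projective curve mapping to $Y$, solidity gives non-zero maps from $L^{-j}$ to a fixed line bundle for arbitrarily large $j$. So $L$ is nef. We prove the second assertion in four steps.

\emph{Step 1.} Write $L=\cO_Y(D)$ and $K=\bk(Y)$, and let $B=K[x_1,\dots,x_r]/I$ be the ring of the generic fiber of $Z$. Call a $K$-linear map $\phi\colon B\to K$ \emph{bounded} if there is a Cartier divisor $A$ with
\[
\phi(x^\alpha)\in H^0(Y,A+|\alpha|D)\qquad\text{for all }\alpha.
\]
Solidity provides a non-zero bounded $\phi$. Boundedness is preserved by alterations, and by passing from $\phi$ to $\phi(b\,\cdot)$ for $b\in B$.

If $\phi(b\,\cdot)=0$ for some $b\ne0$, replace $B$ with $B/(b)$. If $bb'=0$ with $b'\ne0$ and $\phi(b\,\cdot)\ne0$, replace $(B,\phi)$ with $(B/(b'),\phi(b\,\cdot))$. We make these replacements whenever an alteration makes one possible. The process stops because $\overline K[x]$ is Noetherian. Then $\Spec B$ is a geometrically integral subscheme of the generic fiber of $Z$, and the pairing $(b,b')\mapsto\phi(bb')$ is non-degenerate. Consequently each tensor power $B^{\otimes l}$ over $K$ is a domain, on which $\phi^{\otimes l}$ defines a non-degenerate pairing.

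\emph{Step 2.} A \emph{circuit} is a non-zero element of $I$ whose set of monomials is minimal. Circuits span $I$ over $K$. So some circuit involves the monomial $1$, and then also a monomial $x^{\alpha_0}\ne1$. Changing $D$ in its linear equivalence class rescales $x$. After an alteration we may therefore assume that these two monomials have equal coefficients. Let $F\subset K$ be the field generated over $\bk$ by all ratios of two non-zero coefficients of a circuit. Then $I$ is defined over $F$.

Regard $B^{\otimes l}$ as a quotient of the polynomial ring in $l$ sets of variables $x^{(1)},\dots,x^{(l)}$. Say that $g\in K^*$ \emph{has weight} $w$ if, for some $l$, there are homogeneous polynomials $P,Q$ in these variables, with coefficients in $\bk$, such that
\[
P=gQ\ne0\ \text{ in }B^{\otimes l},\qquad\deg P-\deg Q=w.
\]
Taking tensor products, we see that such pairs $(g,w)$ form a subgroup of $K^*\times\bZ$.

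Let $\sum_{\alpha\in C}g_\alpha x^\alpha$ be a circuit with $l+1\ge2$ terms, and put
\[
\Delta_\alpha=\det\bigl((x^{(i)})^\beta\bigr)_{1\le i\le l,\ \beta\in C\setminus\{\alpha\}}.
\]
By minimality the monomials $x^\beta$, $\beta\in C\setminus\{\alpha\}$, are linearly independent in $B$. So $\Delta_\alpha\ne0$ in $B^{\otimes l}$. Cramer's rule gives $g_\beta\Delta_\alpha=\pm g_\alpha\Delta_\beta$, so $g_\alpha/g_\beta$ has weight $|\beta|-|\alpha|$. In particular $1$ has weight $|\alpha_0|$. Hence the $|\alpha_0|$-th power of each generator of $F$ has weight zero.

\emph{Step 3.} We show that $L$ is big if $K$ is algebraic over $F$. In this case $K$ has a transcendence basis $g_1,\dots,g_m$ of weight zero. Passing to a common denominator, we find forms $Q,P_1,\dots,P_m$ over $\bk$ of equal degree with $P_i=g_iQ\ne0$ in some $B^{\otimes l}$. After blowing up, $(1:g_1:\dots:g_m)$ is a morphism. The pull-back $H$ of the hyperplane at infinity is big.

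Choose $n$ such that $nH-lA$ is big. Since $Q^n\ne0$, there is a monomial $M$ with $h=\phi^{\otimes l}(MQ^n)\ne0$. Let $\lambda=\deg(MQ^n)$. Then $h$ and all $hg_i^n=\phi^{\otimes l}(MP_i^n)$ lie in $H^0(Y,lA+\lambda D)$. This means that $\operatorname{div}(h)+lA+\lambda D\ge nH$. So $\lambda D$ is big, and so is $L$.

\emph{Step 4.} Suppose that $L$ is not big, so that $K$ is transcendental over $F$. Take a point $z$ of $\Spec B$ with coordinates algebraic over $F$. After an alteration these coordinates lie in $K$, and the algebraic closure of $F$ in $K$ defines a morphism $g\colon Y\to V$ with geometrically irreducible generic fiber and $\dim V<\dim Y$.

The point $z$ is a rational section of $\cO_Y(D)^{\oplus r}$ with values in $Z$. Its non-zero coordinates are units at the generic point of every horizontal prime divisor. If such a divisor had positive coefficient in $D$, the section would vanish along it, and $Z$ would meet the zero section. So the horizontal part of $-D$ is effective. As $D$ is nef, this part is zero.

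By flattening \cite{RG} and de Jong's theorem \cite{dJ}, we can alter $V$, and normalize the main component of the base change, so that $V$ is smooth and $g$ is equidimensional. The fibers of $g$ are connected, and every vertical prime divisor maps onto a prime divisor. Let $D_V$ be the smallest $\bQ$-divisor with $G=g^*D_V-D\ge0$. If $G\neq0$, then some fiber meets the support of $G$ without being contained in it. This fiber contains a curve $C$ with $G\cdot C>0$, so that $D\cdot C<0$. This is impossible, and hence $D=g^*D_V$.
\end{proof}

\subsection{Gluing}
Let $W$ be the total space of $L^{-1}$. The pairing of $L^{-1}$ with $L$ gives a morphism $W\times_YZ\to W\times\bA^r$. Let $\widetilde Z$ be its scheme-theoretic image. In local fiber coordinates $t$ on $W$ and $x_i$ on $L^{\oplus r}$, the coordinates of $\bA^r$ are $s_i=tx_i$, and
\[
\cO_{\widetilde Z}=\cO_Y[t,s_1,\dots,s_r]\subset\cO_Z[t].
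\]
A local equation $1=\sum_{\alpha\ne0}a_\alpha x^\alpha$ of $Z$ shows that $t$ is integral over $\cO_Y[s]$. Hence $\widetilde Z$ is finite over $Y\times\bA^r$, and projective over $\bA^r$. We denote its fiber over $\xi\in\bA^r$ by $\Phi_\xi\subset W$.

A non-zero map $\phi$ from $\cO_Z$ to a line bundle induces an $\cO_W$-linear map $\widetilde\phi\colon\cO_{\widetilde Z}\to\cA$ to a line bundle on $W$. Since $\widetilde\phi(s^\alpha)=t^{|\alpha|}\phi(x^\alpha)$, we have $\widetilde\phi(\bk[s])\ne0$.

\begin{lemma}\label{lm:fiber}
Every connected complete closed subset $T\subset W$ is contained in some $\Phi_\xi$.
\end{lemma}

\begin{proof}
Let $T_i$ be the irreducible components of $T$. Let $\cI$ be the ideal of $T$, and $\cI_i^{(j)}$ the symbolic powers of the ideal of $T_i$. Let $J_i\subset\bk[s]$ be the ideal of the closed set $\{\xi\mid T_i\subset\Phi_\xi\}$. We claim the following.
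\begin{enumerate}
\item[(a)] For every $j$ there is $N$ with $\widetilde\phi(J_i^N)\subset H^0(W,\cI_i^{(j)}\cA)$.
\item[(b)] For every $n$ there is $j$ with $H^0(W,\cI_i^{(j)}\cA)\subset H^0(W,\cI^n\cA)$.
\end{enumerate}
If the lemma fails, then $\sum_iJ_i^N=\bk[s]$ for all $N$. The claims then give $\widetilde\phi(\bk[s])\subset\bigcap_nH^0(W,\cI^n\cA)=0$, a contradiction.

For (a), let $d=\dim T_i$ and let $M$ be a line bundle on $T_i$. The finitely generated $\bk[s]$-module $H^d(\widetilde Z\times_WT_i,M^{-1})$ is supported at those $\xi$ for which $\dim(\Phi_\xi\cap T_i)=d$. So it is killed by a power of $J_i$. By \eqref{eq:duality}, the same holds for $\Hom_{\cO_W}(\cO_{\widetilde Z},\omega_{T_i}\otimes M)$. The sheaf $\cA/\cI_i^{(j)}\cA$ is a successive extension of torsion free coherent sheaves on $T_i$, and each of these embeds in a finite sum of sheaves $\omega_{T_i}\otimes M$. Hence a power of $J_i$ kills $\Hom_{\cO_W}(\cO_{\widetilde Z},\cA/\cI_i^{(j)}\cA)$. This proves (a).

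For (b) we use the argument of Chevalley's lemma. The space $H^0(W,\cA/\cI^n\cA)$ has finite dimension, so the image of $H^0(W,\cI_i^{(j)}\cA)$ in it is a fixed subspace $M_n$ for $j\gg0$. The maps $M_{n+1}\to M_n$ are surjective. An element of $\varprojlim M_n$ is a section of $\cA$ on the formal completion of $W$ along $T$, and it vanishes to infinite order at the generic point of $T_i$. Since $W$ is normal and excellent, the rings of connected affine open subsets of this formal scheme are Noetherian normal domains. By Krull's intersection theorem and the connectedness of $T$, the section is zero. Hence $M_n=0$.
\end{proof}

\begin{proposition}\label{pr:gluing}
Let $E\subset Y$ be a reduced closed subscheme with normalization $E^\nu$. If $L|_{E^\nu}$ is semi-ample, then so is $L|_E$.
\end{proposition}

\begin{proof}
Put $W'=W\times_YE^\nu$ and $C=\Spec\bigoplus_{j\ge0}H^0(E^\nu,L^j)$. Since $L|_{E^\nu}$ is semi-ample, the natural map $W'\to C$ is proper and surjective with connected fibers. The image $\Gamma$ of $W'\times_WW'$ in $C\times C$ is a closed, reflexive and symmetric relation. It is proper and affine over $C$, hence finite.

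The sets $\Phi_\xi\times_WW'$ are the fibers of a morphism of finite type. So they have at most $N$ connected components, for some $N$ independent of $\xi$. They are complete, so each has at most $N$ image points in $C$. Now take finitely many points of $C$ which form a connected graph under $\Gamma$. The union of their fibers in $W'$ has connected complete image in $W$. By Lemma \ref{lm:fiber} this image lies in one $\Phi_\xi$, so there are at most $N$ points. Therefore the $N$-fold composite of $\Gamma$ is a finite set-theoretic equivalence relation.

In positive characteristic such a relation has a geometric quotient \cite[Theorem 6]{Ko}. In particular $\cO(C)$ is finite over the subring of functions which are constant on equivalence classes. This subring is graded, as $\Gamma$ is invariant under scaling. By finiteness, its homogeneous elements of positive degree have no common zero on $E^\nu$. Each of them is constant on the fibers of $W'\to W$, so it descends to the weak normalization of $W|_E$ (see \cite[Example 5]{Ko}). Hence a $p^e$-th power of it is a section of a power of $L|_E$.
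\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sa}]
We prove by induction on $n$ that $L|_E$ is semi-ample for all triples $(Y,L,Z)$ and all reduced closed $E\subset Y$ with $\dim E\le n$. This is clear for $n=0$. By Proposition \ref{pr:gluing} and Lemma \ref{lm:basechange}, it suffices to treat the case $E=Y$.

Suppose that $L$ is big. By Keel's theorem \cite[Theorem 0.2]{Ke}, a nef and big line bundle in positive characteristic is semi-ample if its restrictions to all reduced closed subschemes other than $Y$ are. So the induction hypothesis applies.

Suppose that $L$ is not big, and take $g\colon Y\to V$ as in Proposition \ref{pr:nonbig}; the alteration is harmless by (F4). Let $V'$ be the normalization of a subvariety of $Y$ of dimension $\dim V$ which surjects onto $V$. Then $L|_{V'}$ is semi-ample by induction. By (F4) so is $D_V$, and hence so is $L$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sc:main}

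We may assume that $U$ is the domain of definition of $f$, so that it meets every prime divisor of $X$. Since $f$ is dominant, $\Cl(Y)$ is finitely generated by (F5). Choose a finitely generated group $\Gamma$ of Weil divisors surjecting onto $\Cl(Y)$, and generators $D_1,\dots,D_r$ of $\Gamma$ as a semigroup, with $D_1$ an ample Cartier divisor. The ring
\[
R=\bigoplus_{a\in\bZ_{\ge0}^r}H^0\Bigl(Y,\sum a_iD_i\Bigr)t^a\subset\bk(Y)[t_1,\dots,t_r]
\]
surjects onto $R(Y,\Gamma)$, so it is enough to show that $R$ is of finite type. Note that $R$ is the intersection of $\bk(Y)[t]$ with discrete valuation rings. Hence it is completely integrally closed.

Define a Weil divisor $G_i$ on $X$ as follows. If the generic point of a prime divisor $E$ maps to $y\in Y$, the coefficient of $E$ in $G_i$ is the minimum of $\operatorname{ord}_E$ on $\cO_Y(-D_i)_y$. Thus $G_i=f^*D_i$ wherever $D_i$ is Cartier. Put
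\[
S=\bigoplus_{a\in\bZ_{\ge0}^r}H^0\Bigl(X,\sum a_iG_i\Bigr)t^a .
\]
This is a normal domain. It is the degree zero part of $R(X,\sum\bZ G_i)[t]$, where $t_i$ has degree $-G_i$, so it is of finite type by (F1). We grade $R$ and $S$ by the total degree in $t$; then $S_0=\bk$. A function $g\in H^0(Y,\sum a_iD_i)$ multiplies $\prod\cO_Y(-D_i)^{a_i}$ into $\cO_Y$. Hence $R\subset S$.

By assumption there is $\phi\colon f_*\cO_U\to\cO_Y(eD_1)$ with $e\ge0$ and $\phi(1)\ne0$. In the split case we take $e=0$ and $\phi(1)=1$. Let $s\in H^0(X,\sum a_iG_i)$. Over the smooth locus of $Y$ it is a section of $f_*\cO_U\otimes\cO_Y(\sum a_iD_i)$. So $\phi(s)\in H^0(Y,eD_1+\sum a_iD_i)$, and we obtain an $R$-linear map
\[
\psi\colon S\to R,\qquad st^a\mapsto\phi(s)t_1^et^a,\qquad\psi(1)\ne0.
\]

In case (1), let $g\in S\cap\Frac R$. Then $\psi(1)g^n=\psi(g^n)\in R$ for all $n$, so $g\in R$. Thus Theorem \ref{th:ring} applies.

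In case (2), $\psi$ is a graded retraction. Choose finitely many homogeneous elements of $R_{>0}$ which generate the ideal $R_{>0}S$. Applying $\psi$, we see that they generate the ideal $R_{>0}$, and hence the algebra $R$. \qed

\begin{remark}
For Cartier divisors $D_i$, the argument shows that $R$ is of finite type whenever $S$ is, for any normal projective $X$. This statement is compatible with extension of the base field. So it holds for geometrically normal and geometrically integral varieties over an arbitrary field, which is the setting of \cite[Theorem 1.1]{Ok}.
\end{remark}

\section{Necessity of the splitting in characteristic zero}\label{sc:converse}

In this section $\chara\bk=0$, and we prove Theorem \ref{th:converse}. Splitting is preserved by flat base change, so (1) implies (2) by Theorem \ref{th:main}. For the converse we first detect the failure of splitting by a single linear system.

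\begin{lemma}\label{lm:cyclic}
Suppose that $U\to Y$ is not split. Let $H$ be very ample on $Y$, and put $R_j=H^0(Y,jH)$ and $S_j=H^0(U,jf^*H)$. Then there are $a,t>0$, a base point free subspace $V\subset R_t$, and $\mu\in R_{t+a}$, such that $\mu\in VS_a$ and $\mu\notin VR_a$.
\end{lemma}

\begin{proof}
Put $R=\bigoplus_{j\ge0}R_j$ and $S=\bigoplus_{j\ge0}S_j$. For each $a$, the graded $R$-linear retractions $S/S_{>a}\to R/R_{>a}$ form a finite dimensional affine space or the empty set. If none of these sets were empty, their inverse limit would be non-empty. A retraction $S\to R$ would then give a splitting of $f$. So we can fix $a>0$ for which there is no such retraction.

Choose a finite set $\Sigma\subset Y$ such that every non-zero section of $jH$ with $0\le j\le2a$ is non-zero at two or more points of $\Sigma$. Trivialize $H$ on $\Sigma$. For $t\gg0$, let $\lambda\colon R_{t+a}\to\bk$ be the sum of the values on $\Sigma$. Since sections of high degree take arbitrary values on $\Sigma$,
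\begin{equation}\label{eq:nondeg}
\lambda(gR_{t+a-j})\ne0\qquad\text{for }0\neq g\in R_j,\ j\le2a.
\end{equation}
Put $V=\{y\in R_t\mid\lambda(yR_a)=0\}$, so that $\lambda$ identifies $R_a$ with the dual of $R_t/V$. The space $V$ contains all sections vanishing on $\Sigma$, so it has no base point outside $\Sigma$. It has none in $\Sigma$, because evaluation on $R_a$ at one point of $\Sigma$ is a linear combination of the evaluations at the others.

It suffices to find $\mu\in VS_a\cap R_{t+a}$ with $\lambda(\mu)\ne0$. If there is none, $\lambda$ extends to a functional $\Lambda$ on $S_{t+a}$ which kills $VS_a$. Define $\rho\colon S_a\to R_a$ by $\lambda(\rho(s)y)=\Lambda(sy)$ for $y\in R_t$. It is the identity on $R_a$. For $s\in S_j$ with $j\le a$, and $g,g'\in R_{a-j}$, \eqref{eq:nondeg} gives $g'\rho(gs)=g\rho(g's)$. So $\rho(gs)/g$ is independent of $g\ne0$. It lies in $R_j$, since these $g$ have no common zero. This defines a retraction $S/S_{>a}\to R/R_{>a}$, a contradiction.
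\end{proof}

The next lemma is well known; it is the mechanism behind Serre's example on an elliptic ruled surface.

\begin{lemma}\label{lm:serre}
Let $0\to\mathcal N\to\cE\to\cO\to0$ be a non-split extension of vector bundles on a normal projective scheme, with $\mathcal N$ nef. Then $\cO_{\bP(\cE)}(1)$ is nef and not semi-ample.
\end{lemma}

\begin{proof}
An extension of nef bundles is nef. If $\cO(1)$ were semi-ample, some section of $\Sym^j\cE$ with $j>0$ would map to $1\in H^0(\cO)$. Contracting it $j-1$ times with $\cE\to\cO$ gives a section of $\cE$ which maps to $j!\ne0$. This splits the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:converse}]
Assume that $U\to Y$ is not split, and take $V$ and $\mu$ as in Lemma \ref{lm:cyclic}. Let $\iota\colon Y\to\bP^n$ be the morphism defined by $V$, and put $M=\cO_Y((t+a)H)$. The coboundary of $\mu$ in the Euler sequence
\[
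0\to\iota^*\Omega_{\bP^n}\otimes M\to V\otimes\cO_Y(aH)\to M\to0
\]
is a non-zero class $\eta\in H^1(Y,\iota^*\Omega_{\bP^n}\otimes M)$ which vanishes on $U$.

We move $\eta$ into a sum of ample line bundles. Let $A$ be the $n$-th power of an elliptic curve, and $\pi\colon A\to\bP^n$ its quotient by $G=\{\pm1\}^n\rtimes\mathfrak S_n$, composed with a general automorphism of $\bP^n$. By Kleiman's transversality theorem \cite{Kl}, the schemes $Y_1=Y\times_{\bP^n}A$ and $U_1=U\times_{\bP^n}A$ are normal. They are generically $G$-torsors over $Y$ and $U$.

The map $\Omega_{\bP^n}\to\pi_*\Omega_A$ is split by the trace. So $\eta$ has non-zero image in $H^1(Y_1,\Omega_A\otimes M)$. Since $\Omega_A$ is trivial, we obtain a $G$-equivariant extension
\[
0\to M^{\oplus n}\to\cE\to\cO_{Y_1}\to0
\]
which does not split on $Y_1$, but splits on $U_1$.

Put $Y'=\bP(\cE)/G$. This is a normal projective variety. As invariants form a direct summand, $Y'$ is flat over $Y$, and $U'=U\times_YY'$ equals the normal variety $\bP(\cE|_{U_1})/G$. A power of $\cO(1)$ descends to a line bundle $\xi$ on $Y'$. It is nef and not semi-ample by Lemma \ref{lm:serre}. So $Y'$ is not a Mori dream space.

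It remains to embed $U'$ in a Mori dream space. The fibers of $U'\to U$ are irreducible, and the generic fiber is $\bP^n$ by Hilbert's Theorem 90. Hence $\Cl(U')$ is finitely generated, and is spanned over $\bQ$ by $\Cl(U)$ and $\xi$. Let $\Gamma$ be a finitely generated group of divisors surjecting onto $\Cl(U)=\Cl(X)$. Then $R(U_1,\Gamma)$ is of finite type, by (F1) and by (F3) applied to the normalizations of $X$ in the components of $U_1$. Since $\cE|_{U_1}\simeq\cO\oplus M^{\oplus n}$, the multi-section ring of $\bP(\cE|_{U_1})$ for $\Gamma$ and $\cO(1)$ is a polynomial ring over $R(U_1,\Gamma)$. Passing to a Veronese subring and taking $G$-invariants, we see that the Cox ring of $U'$ is of finite type.

We also have $H^0(U',\cO)=\bk$. So for an ample line bundle $L$ on $U'$, the scheme $X'=\Proj\bigoplus_{j\ge0}H^0(U',L^j)$ is a normal projective variety containing $U'$ as an open subset. The complement contains no divisor, because all sections of sufficiently divisible powers of $L$ extend to $X'$. Thus $X'$ has the same class group and Cox ring as $U'$, and is a Mori dream space.
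\end{proof}

\section{Failure of the birational version}\label{sc:birational}

In this section $\bk=\bC$, and we prove Theorem \ref{th:birational}.

\subsection{An obstruction from zero-cycles}
Let $T\subset\bP^3$ be a very general surface of degree $d\ge7$, and $h$ its hyperplane class. Then $\Pic(T)=\bZ h$. By Voisin's theorem \cite{Vo} (see also \cite{CLS}), no two distinct points of $T$ are rationally equivalent. By Roitman's theorem \cite{Ro}, $\CH_0(T)$ is torsion free.

\begin{lemma}\label{lm:point}
No point $P\in T$ satisfies $d[P]=h^2$ in $\CH_0(T)_\bQ$.
\end{lemma}

\begin{proof}
By the results just quoted, such a point would be unique. Let $K$ be the field generated by the coefficients of the equation of $T$, which we may take to be algebraically independent over $\bQ$. Then $P$ is fixed by $\operatorname{Aut}(\bC/K)$, so it is $K$-rational. It gives a rational section of the universal surface of degree $d$. The total space of this family is a projective bundle over $\bP^3$, so its Chow ring is generated by $h$ and a class from the base. Hence every cycle of codimension two has degree divisible by $d$ on the general fiber. This is a contradiction.
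\end{proof}

\begin{proposition}\label{pr:nocurve}
A dominant rational map from a Mori dream surface $Y_1$ to $T$ contracts no curve.
\end{proposition}

\begin{proof}
Let $\widetilde Y\to Y_1$ be a resolution on which the map becomes a morphism $g$. We identify $\bQ$-divisors on $Y_1$ with their pull-backs. We claim that there is $o\in\CH_0(\widetilde Y)_\bQ$ such that
\begin{equation}\label{eq:o}
H\cdot D=\deg(H\cdot D)\,o\qquad\text{for all }H\in\Pic(Y_1),\ D\in\Pic(\widetilde Y).
\end{equation}
By (F2), the extremal rays of the nef cone of $Y_1$ are spanned by semi-ample classes $H_i$. The hyperplane $H_i^\perp\subset\Pic(Y_1)_\bQ$ is spanned by a facet of the effective cone, hence by curves contracted by $H_i$. Together with the exceptional curves, these span the orthogonal complement of $H_i$ in $\Pic(\widetilde Y)_\bQ$. Each of them is disjoint from a member of some multiple of $H_i$. So \eqref{eq:o} holds for $H=H_i$ with some class $o_i$. For $i\ne j$ we have $\deg(H_i\cdot H_j)>0$ by the Hodge index theorem, so $o_i=o_j$. This proves the claim.

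Let $H$ be ample on $Y_1$. Taking $D=g^*h$ in \eqref{eq:o} shows that $g_*o$ is proportional to $g_*H\cdot h$. Hence $g_*o=h^2/d$. If a curve of $Y_1$ is contracted to $P$, taking for $D$ its strict transform gives $g_*o=[P]$. This contradicts Lemma \ref{lm:point}.
\end{proof}

\subsection{The construction}
We use the Noether--Lefschetz theorem of Ravindra and Srinivas \cite[Theorem 1]{RS}. Let $W$ be a normal projective threefold and $\psi\colon W\to\bP^N$ a finite morphism such that $(\psi_*\omega_W)(1)$ is globally generated. Then $\Cl(W)\to\Cl(Y)$ is an isomorphism for the preimage $Y$ of a very general hyperplane.

\begin{proof}[Proof of Theorem \ref{th:birational}]
Let $E\subset\bP^2$ be a smooth Weierstrass cubic, and $\sigma$ the linear involution which induces $-1$ on $E$. Write $\ell_b$ for the tangent line at $b\in E$, and put
\[
\widetilde Z=\{(b,q)\in E\times\bP^2\mid q\in\ell_b\},\qquad Z=\widetilde Z/\sigma.
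\]
The surface $\widetilde Z$ is the projectivization of the first jet bundle of $\cO_E(1)$. Up to twist this bundle is an extension of $\cO_E$ by $\Omega_E\simeq\cO_E$, which is non-split since $\deg\cO_E(1)\ne0$. So the nef cone of $\widetilde Z$ is spanned by two classes of square zero. By Lemma \ref{lm:serre}, one of them is represented by a $\sigma$-invariant line bundle which is not semi-ample. Consequently $Z$ is a $\bQ$-factorial rational surface with class group of rank two. Its nef cone is spanned by classes of square zero, and it is not a Mori dream space.

\emph{The surface $Y$.} Choose a finite morphism $Z\to\bP^2$, and let $N$ be the pull-back of $\cO(1)$. The projective cone $W=\Proj\bigl((\bigoplus_jH^0(Z,N^j))[x]\bigr)$ is normal and finite over $\bP^3$, and $\Cl(W)\simeq\Cl(Z)$. Let $Y\subset W$ be the preimage of a very general surface $T$ of degree $d\gg0$. It is a normal surface, finite over $T$. It misses the vertex, so it is also finite over $Z$. Applying the theorem above to the composite of $W\to\bP^3$ with the $d$-th Veronese embedding, we get $\Cl(Z)\simeq\Cl(Y)$. Hence $Y$ is $\bQ$-factorial and has no curve of negative self-intersection. By Okawa's theorem it is not a Mori dream space.

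Suppose that a Mori dream surface $Y_1$ is birational to $Y$. By Proposition \ref{pr:nocurve}, the map $Y_1\dashrightarrow Y$ contracts no curve. By Zariski's main theorem its inverse is a morphism. This is an isomorphism, because $Y$ has no negative curve, and we reach a contradiction.

\emph{The threefold $X$.} Let $\check\bP^2$ be the dual plane. The map
\[
E\times\check\bP^2\dashrightarrow\widetilde Z,\qquad(b,\ell)\mapsto(b,\ell\cap\ell_b)
\]
is $\sigma$-equivariant. Outside the curve $\{\ell=\ell_b\}$ it is an $\bA^1$-bundle. The involution has only finitely many fixed points on $\widetilde Z$, as it acts non-trivially on each of the four invariant tangent lines. So outside a subset of codimension two, $X_0=(E\times\check\bP^2)/\sigma$ is an $\bA^1$-bundle over the complement of a finite set in $Z$. This bundle is locally trivial in the \'etale topology, hence in the Zariski topology.

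Pull the bundle back to $Y$, and let $X$ be the normalization of $X_0$ in the function field of the result. Outside a subset of codimension two, $X$ is an $\bA^1$-bundle over the complement of a finite set in $Y$. Thus $X$ is birational to $Y\times\bP^1$, and $\Cl(X)\simeq\Cl(Y)$ is finitely generated of rank two.

Finally, $X$ is finite over the toric variety $(E/\sigma)\times(\check\bP^2/\sigma)\simeq\bP^1\times\bP(1,1,2)$. Comparing ranks, we see that pull-back is an isomorphism on class groups tensored with $\bQ$. So $X$ is $\bQ$-factorial of Picard number two, and it is a Mori dream space by (F3).
\end{proof}

\section{Examples}

\begin{example}\label{eg:degree}
Let $Y$ be a blow-up of $\bP^2$ in nine points which has infinitely many $(-1)$-curves, so that it is not a Mori dream space. Let $E$ be the reduced exceptional divisor, and $U=Y\setminus E\subset\bP^2$. Then $\varinjlim_jH^1(Y,\cO_Y(jE))=H^1(U,\cO_U)\ne0$. So $H^1(Y,L)\to H^1(U,L)$ is non-zero for some line bundle $L$. Taking products with $\bP^{m-2}$, we see that Corollary \ref{cr:main} (3) fails with $H^{m-1}$ in place of $H^m$, for every $m\ge2$.
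\end{example}

\begin{example}\label{eg:solid}
We show that Theorem \ref{th:main} (1) fails in characteristic zero, using a forcing algebra in the sense of \cite{Ho94}. Put
\[
R=\bC[x_0,\dots,x_4,z]\Big/\Bigl(z^7+\sum x_i^7\Bigr),\qquad
S=R[u_0,\dots,u_4]\Big/\Bigl(z^6-\sum x_iu_i\Bigr),
\]
with $\deg x_i=\deg z=1$ and $\deg u_i=5$. The complete intersection $\Spec S$ is smooth outside $\{x=0\}$, which has codimension four. So the graded ring $S$ is factorial by Grothendieck's theorem \cite[XI, Corollaire 3.14]{SGA2}, and $X=\Proj S$ is a Mori dream space.

Let $f$ be the projection from $U=\{x\ne0\}$ to $Y=\Proj R$. It is not split, since $z^6$ lies in $(x_0,\dots,x_4)S$ but not in $(x_0,\dots,x_4)R$.

We claim that the \v Cech class $1/(x_0\cdots x_4)\in H^4(Y,\cO(-5))$ is non-zero on $U$. Otherwise $(x_0\cdots x_4)^{t-1}\in(x_0^t,\dots,x_4^t)S$ for some $t$. This relation would hold over $\bQ$, hence modulo almost every prime $p$. Now $z^{6p}$ is a multiple of a form in the $x_i$ of degree at least $6p-6>5(p-1)$, so $z^{6p}=\sum a_ix_i^p$ with $a_i\in R$. In characteristic $p$, the assignment $u_i\mapsto a_i^{1/p}$ therefore defines an $R$-algebra map $S\to R^{1/p}$. The $x_i$ form a regular sequence on $R^{1/p}$, so the relation is impossible.

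By \eqref{eq:duality}, $f$ is solid, and so are its flat base changes. Theorem \ref{th:converse} now provides a solid morphism from an open subset of a Mori dream space to a normal projective variety which is not a Mori dream space.
\end{example}

\end{document}
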